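# Closed-Form Interference Fringes of Strongly Interacting Two-Dimensional Bose-Einstein Condensates in Micro-Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the interference pattern of two two-dimensional Bose-Einstein condensates from the Gross-Pitaevskii equation, with a pointwise error bound, in a regime where their repulsion displaces the fringes by arbitrarily many periods. For two ground states released from harmonic traps, the fringe phase is an explicit cubic polynomial. Its nonlinear part may grow as $\eta^{1/6}/\ln\eta$ with the interaction strength $\eta$, while the relative error tends to zero uniformly in the time of flight, the gravitational acceleration and the phase difference. For overlapping Gaussian condensates with outward momentum, we reach nonlinear phases of order $\eta^{1/4}/\ln\eta$ and allow an anisotropic, time-dependent gravity gradient. The rigorous results known to us for crossing waves of this equation require a bounded nonlinear phase. Beyond that regime the waves are transversely unstable, and we show that the analyticity of the initial state leaves the instability with only exponentially small seeds.

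## I. Introduction

Free fall allows a Bose-Einstein condensate (BEC) to expand for a long time, and interference of condensates has been observed in a drop tower [1] and in space [2]. As in the first experiment on the ground [3], the pattern is usually read with the point-source spacing $ht/(m_{\rm at}d)$, where $m_{\rm at}$ is the atomic mass and $d$ the initial separation. This law ignores the repulsion between the overlapping clouds. Zhang *et al.* [4] recently solved the two-dimensional Gross-Pitaevskii (GP) equation numerically, and described how the pattern changes with interaction strength, initial momentum, gravity and phase difference.

The effect of the repulsion has been studied for a long time, by simulation and approximate theory [5,6], by inverse scattering in one dimension [7], and in experiments [8]. Burchianti *et al.* [9] showed that the repulsion changes the phase locally in the overlap region, and that models with a rigid phase fail to give the measured spacing. On the rigorous side, Carles, Dumas and Sparber [10] justified the self- and cross-phase modulation of crossing waves when these phases stay bounded. Carles [11] treated strong nonlinearity, but only while the waves remain disjoint. Bridges, Kostianko and Schneider [12] treated Gevrey-regular modulations of plane waves for two coupled equations on the line. For localised clouds in two dimensions, the obstacle is the transverse instability of counter-propagating beams [13], which amplifies errors exponentially in the nonlinear phase.

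In this paper, the pattern is determined for nonlinear phases that grow as a power of the interaction strength. For two trap ground states of radius $R$ at effective separation $D$, in oscillator units, the fringe phase in a comoving coordinate $y$ is

$$
\Theta(y)=\theta+Dy_1-\frac{2y_1}{D}\Big(R^2-y_2^2-\frac{y_1^2}{3}\Big). \tag{1}
$$

The last term reaches $4R^3/3D$, so it is bounded only when $D\gtrsim R^3$. Theorem 1 proves Eq. (1) down to $D=R^{7/3}\ln R$. Theorem 2 gives the corresponding law for the Gaussian profile of Ref. [4] in a gravity gradient. Both follow from one estimate for crossing beams, proved in Sec. III. No simulation is used.

## II. Method: mean-field theory in a falling frame

Set $\hbar=m_{\rm at}=1$ and absorb the coupling constant into the wave function. The GP equation on the plane is

$$
i\partial_t\psi=-\tfrac12\Delta\psi+|\psi|^2\psi+\big[g(t)\cdot x+\tfrac12x\cdot\Gamma(t)x\big]\psi . \tag{2}
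$$

Here $-g$ is the gravitational acceleration and the symmetric matrix $\Gamma$ is the gravity gradient. Both are continuous in time. Smooth, rapidly decaying initial states give unique global smooth solutions [14].

Consider two condensates with a real profile $f$, separation $d$ and phase difference $\theta=\theta_--\theta_+$:

$$
\psi(0,x)=\sum_\pm e^{i\theta_\pm}f\big(x\mp\tfrac d2e_1\big)\,e^{\frac i2\beta|x\mp\frac d2e_1|^2}. \tag{3}
$$

The interaction strength is $\eta=\int f^2$. The parameter $\beta\ge0$ gives each atom an outward momentum proportional to its distance from the centre of its cloud.

We use a known change of frame [15,16]. Let $\ddot X=-g-\Gamma X$ with $X(0)=\dot X(0)=0$. Let $\Lambda(t)$ be an invertible matrix with $\Lambda(0)=1$, $\dot\Lambda(0)=\beta$ and $\dot\Lambda\Lambda^{-1}$ symmetric. Write

$$
\psi=\frac{e^{i\mathcal S}}{\sqrt{\det\Lambda}}\,u(s,y),\qquad y=\Lambda^{-1}(x-X),\qquad s=\int_0^t\frac{dt'}{\det\Lambda}, \tag{4}
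$$

where

$$
\mathcal S=\int_0^t\big(\tfrac12|\dot X|^2-g\cdot X-\tfrac12X\cdot\Gamma X\big)dt'+\dot X\cdot(x-X)+\tfrac12(x-X)\cdot\dot\Lambda\Lambda^{-1}(x-X).
$$

With $M=(\det\Lambda)\Lambda^{-1}\Lambda^{-T}$, substitution gives

$$
i\partial_su=-\tfrac12\nabla\cdot M\nabla u+|u|^2u+\tfrac12(\det\Lambda)\big[y\cdot\Lambda^T(\ddot\Lambda+\Gamma\Lambda)y\big]u, \tag{5}
$$

$$
u(0,y)=e^{i\beta d^2/8}\sum_\pm e^{i\theta_\pm}f\big(y\mp\tfrac d2e_1\big)e^{\mp i\beta dy_1/2}. \tag{6}
$$

In this frame the whole flight takes a finite time $s$, and the overlap of the clouds becomes a collision of two beams.

## III. Crossing of two strongly interacting beams

Consider

$$
i\partial_\tau v=-\tfrac12\nabla\cdot M(\tau)\nabla v+|v|^2v,\qquad v(0,x)=\sum_{n=\pm1}a_n(x)e^{inVx_1}, \tag{7}
$$

for $0\le\tau\le T$, with $M$ real, symmetric and Lipschitz. Define

$$
Z(\tau)=V\int_0^\tau Me_1\,d\tau',\qquad \varphi_n=nVx_1-\tfrac12n^2VZ_1 .
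$$

Let $S_r$ be the strip $\{z\in\mathbb C^2:|\mathrm{Im}\,z|<r\}$, with $S_0=\mathbb R^2$. Write $\|a\|_r=\sup_{S_r}|a|$ and $a^*(z)=\overline{a(\bar z)}$. For a sequence, $\|A\|_r=\sum_n\|A_n\|_r$.

**Proposition.** *For every $m\ge1$ there are $\epsilon_0,C>0$ with the following property. Suppose that $\|M\|\le m$, $M_{11}\ge1/m$ and $\int_0^T|\dot M_{11}|\,d\tau\le m$. Let $c\ge2$, and let $a_{\pm1}$ be holomorphic in $S_1$ with*

$$
\|a_n\|_1\le c,\qquad T\|\nabla(a_na_n^*)\|_1\le m,\qquad \sup_{|Y|<1}\|a_n(\cdot+iY)\|_{L^2}\le c^m .
$$

*Put $\epsilon=cT$, and suppose that $V\ge c^2/m$, $c^2T\ge1$ and $\epsilon^2\ln c\le\epsilon_0$. Then, on $[0,T]\times\mathbb R^2$,*

$$
\Big|v-\sum_{n=\pm1}a_n(x-nZ)\,e^{i\varphi_n-i\Psi_n}\Big|\le Cc\,\epsilon^2, \tag{8}
$$

$$
\Psi_n=\tau|a_n(x-nZ)|^2+2\int_0^\tau\big|a_{-n}\big(x-nZ(\tau)+2nZ(\tau')\big)\big|^2d\tau'. \tag{9}
$$

The phases (9) are those of weakly nonlinear geometric optics [10]. The new point is that their size $c^2T$ may approach $c/\sqrt{\ln c}$.

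The difficulty is visible for two uniform beams of density $c^2$. In the resonant envelope equations, an out-of-phase transverse perturbation of wave number $k$ has squared frequency $\tfrac{k^2}2(\tfrac{k^2}2-2c^2)$. It can therefore grow by the factor $e^{c^2T}$. Analytic data have only exponentially small components at $k\sim c$, and these stay small when $cT\ll1$.

The idea of beating exponential growth with an exponentially accurate analytic approximation is due to Gérard and Thomann [17], who used it for a single phase. We combine it with shrinking strips [18] and a normal form [19].

**Proof.** Constants depend only on $m$, and $\epsilon_0$ is decreased as needed. The hypotheses give $1/c\le\epsilon$ and $T\le\epsilon^2$. In particular, $c$ is large.

*Step 1: envelope equations.* Write $v=\sum_{n\ \rm odd}A_ne^{i\varphi_n}$ and $\mathcal T_n=\partial_\tau+n\dot Z\cdot\nabla$. If $j-k+l=n$, then

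$$
\varphi_j-\varphi_k+\varphi_l-\varphi_n=\chi:=(j-n)(l-n)VZ_1 .
$$

Hence Eq. (7) follows from the system

$$
i\mathcal T_nA_n=-PA_n+U_nA_n+N_n \tag{10}
$$

with $P=\tfrac12\nabla\cdot M\nabla$, where

$$
I_n=A_nA_n^*,\qquad U_n=2\sum_jI_j-I_n,\qquad N_n=\sum_{\substack{j-k+l=n\\ j\ne n,\ l\ne n}}A_jA_k^*A_l\,e^{i\chi}.
$$

The initial values are $A_n=a_n$, with $a_n=0$ for $|n|\ge3$.

In Steps 1–3 we replace $P$ by $\tfrac12J\nabla\cdot M\nabla$. Here $J$ is a Fourier multiplier whose symbol is a fixed smooth, even, compactly supported function of $k/c$, with values in $[0,1]$ and equal to $1$ for $|k|\le c$. It is a convolution in the real directions, so

$$
\|Pa\|_r\le C\min\big(c^2\|a\|_r,\ \|\nabla^2a\|_r\big).
$$

Fix $C_0=3e^{4m+1}$ and $\tau_0=2T/c$. On the set $\|A\|_r\le2C_0c$, the right side of Eq. (10) is Lipschitz with constant $Cc^2$, and $c^2\tau_0=2\epsilon$ is small. Integration along the characteristics of $\mathcal T_n$ and the contraction principle give the following local statement:

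(L) If $\|A\|_r\le C_0c$ at some time, a unique holomorphic solution exists for a further time $2\tau_0$ and satisfies $\|A\|_r\le2C_0c$.

*Step 2: an estimate in a shrinking strip.* Let $r(\tau)=1-\tau/2T$. Assume that

$$
\|A(\tau')\|_{r(\tau')}\le2C_0c\qquad(0\le\tau'\le\tau). \tag{11}
$$

Fix $r\ge0$ such that $\nu(\tau'):=r(\tau')-r$ is at least $1/c$ on $[0,\tau]$. Then

$$
\|\nabla A\|_r\le Cc/\nu,\qquad \|PA\|_r\le Cc/\nu^2,\qquad \sum_n\|\mathcal T_nA_n\|_r\le Cc^3 .
$$

The first two bounds are Cauchy estimates, and the third follows from Eq. (10).

Let $B_n$ be the sum $N_n$ with each term divided by $\dot\chi=(j-n)(l-n)V^2M_{11}$. Then $\|B\|_r\le Cc^3/V^2\le C/c$. Moreover $\mathcal T_nB_n=iN_n+E_n$, where $E_n$ collects the derivatives of the amplitudes and of $1/M_{11}$.

To bound $E$, use $\mathcal T_n=\mathcal T_j+(n-j)\dot Z\cdot\nabla$ on the factor $A_j$, and likewise on $A_k^*$ and $A_l$. Since all indices are odd, each of $|n-j|$, $|n-k|$, $|n-l|$ is at most $|(j-n)(l-n)|$. Therefore

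$$
\|E\|_r\le C\Big(\frac{c^5}{V^2}+\frac{c^3}{V\nu}+\frac{c^3|\dot M_{11}|}{V^2}\Big)\le C\Big(\frac c\nu+\frac{|\dot M_{11}|}c\Big).
$$

The sequence $W=A+B$ satisfies

$$
i\mathcal T_nW_n=U_nW_n+F_n,\qquad F_n=-PA_n-U_nB_n+iE_n .
$$

Since $\dot\nu=-1/2T$, $\nu\le1$ and $1/c\le cT$, we obtain

$$
\int_0^\tau\|F\|_r\,d\tau'\le\frac{CcT}{\nu(\tau)}. \tag{12}
$$

The large potential $U_n$ equals $U_n^*$, so it drops out of the equation for the density:

$$
\mathcal T_n(W_nW_n^*)=-i(F_nW_n^*-F_n^*W_n).
$$

Let $I_n^0=(a_na_n^*)(z-nZ)$ and $U_n^0=2\sum_jI_j^0-I_n^0$. Integrate the last identity along characteristics, and use Eq. (12) and $\|WW^*-I\|_r\le C$. This gives $\|I-I^0\|_r\le Cc^2T/\nu$ at each time up to $\tau$. A second integration gives

$$
\int_0^\tau\sup_n\|U_n-U_n^0\|_r\,d\tau'\le C\epsilon^2\ln\frac1{\nu(\tau)}\le C\epsilon^2\ln c\le1. \tag{13}
$$

The function $U_n^0$ is real on $\mathbb R^2$ and its gradient is at most $4m/T$. Hence $|\mathrm{Im}\,U_n^0|\le4m/T$ in $S_1$. Along any segment of a characteristic we thus have $|e^{-i\int U_n}|\le e^{4m+1}$.

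Duhamel's formula along the characteristic reads

$$
W_n(\tau)=e^{-i\int_0^\tau U_n}W_n(0)-i\int_0^\tau e^{-i\int_{\tau'}^\tau U_n}F_n\,d\tau'. \tag{14}
$$

Since $T/\nu\le\epsilon$, Eqs. (12) and (14) improve the assumed bound to

$$
\|A(\tau)\|_r\le e^{4m+1}(2c+Cc\epsilon)+C/c\le C_0c. \tag{15}
$$

*Step 3: continuation.* By (L), Eq. (11) holds up to time $2\tau_0$. Suppose it holds up to a time $\tau_1$ with $\tau_0\le\tau_1<T$. Apply Eq. (15) at $\tau=\tau_1-\tau_0$ with $r=r(\tau_1)$, for which $\nu(\tau)=1/c$. Restarting there with (L) extends Eq. (11) to $\min(\tau_1+\tau_0,T)$. By induction it holds on $[0,T]$.

Now take $r=0$, so that $\nu\ge1/2$. The first bound in Eq. (13) becomes $C\epsilon^2$, and the integral of $U_{\pm1}^0$ along a characteristic is $\Psi_{\pm1}$. The terms $B$ and $\int F$ are $O(1/c+cT)=O(c\epsilon^2)$. Equation (14) therefore yields

$$
\sum_n\big\|A_n-a_n(x-nZ)e^{-i\Psi_n}\big\|_0\le Cc\epsilon^2, \tag{16}
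$$

where the subtracted term is absent for $|n|\ge3$.

*Step 4: removal of the cut-off.* Let

$$
\mathcal N(\tau)=\sum_n\sup_{|Y|<1/2}\|A_n(\tau,\cdot+iY)\|_{L^2}.
$$

In each cubic term of Eq. (10), estimate one factor in $L^2$ and the other two by Eq. (11). The same estimate for the Picard iterates shows that $\mathcal N$ is finite. Gronwall's inequality then gives $\mathcal N\le2c^me^{C\epsilon c}$, because $c^2T=\epsilon c$.

By Plancherel's theorem on shifted planes, $\sum_n\|e^{|k|/4}\hat A_n\|_{L^2}\le C\mathcal N$. The defect $\tfrac12(1-J)\nabla\cdot M\nabla A$ consequently has norm at most $Ce^{-c/5}\mathcal N\le e^{-c/6}$ in $\ell^1(H^2)$.

Write the solution of the untruncated system (10) as $A+w$, with $w(0)=0$. Its linear propagator is unitary on each copy of $H^2$. The space $H^2(\mathbb R^2)$ is an algebra, and $\sum_n\|A_n\|_{W^{2,\infty}}\le Cc$ by Cauchy's estimate. As long as $\|w\|_{\ell^1(H^2)}\le c$, we have

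$$
\|w(\tau)\|_{\ell^1(H^2)}\le\int_0^\tau\big(Cc^2\|w\|_{\ell^1(H^2)}+e^{-c/6}\big)d\tau'.
$$

Hence $w$ exists on $[0,T]$ with norm at most $e^{-c/7}\le c\epsilon^2$. The function $\sum_n(A_n+w_n)e^{i\varphi_n}$ solves Eq. (7) and is bounded in $L^2\cap L^\infty$, where solutions are unique by Gronwall's inequality. Together with Eq. (16), this proves Eq. (8). ∎

## IV. Interference governed by interaction strength

Let each condensate be the ground state of an isotropic harmonic trap of unit frequency. Thus $f=Q$, the positive, rapidly decaying solution of

$$
-\tfrac12\Delta Q+\tfrac12|y|^2Q+Q^3=\tfrac12R^2Q .
$$

Its Thomas-Fermi density is $\rho(y)=\tfrac12(R^2-|y|^2)_+$, and $\eta\simeq\pi R^4/4$ for large $R$.

In this section $\Gamma(t)$ is a multiple of the identity, which includes $\Gamma=0$. Choose a scalar $\Lambda=b(t)$ with $\ddot b+\Gamma b=b^{-3}$. Equation (5) becomes

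$$
i\partial_su=Hu+|u|^2u,\qquad H=-\tfrac12\Delta+\tfrac12|y|^2. \tag{17}
$$

Define

$$
D=d\sqrt{1+\beta^2},\qquad s_*=\operatorname{arccot}\beta,\qquad \xi(s)=\tfrac D2\sin(s_*-s).
$$

Each cloud alone evolves exactly as

$$
u_\pm=Q(y\mp\xi e_1)\exp i\big(\theta_\pm\pm\xi'y_1-\tfrac12\xi\xi'-\tfrac12R^2s\big),
$$

and $u(0)=u_+(0)+u_-(0)$. The centres meet at $s=s_*$. For $\Gamma=0$ one has $b^2=(1+\beta t)^2+t^2$ and $\tan s=t/(1+\beta t)$. In that case $0\le s<s_*$ covers all times of flight.

**Theorem 1.** *There are absolute constants $R_0$ and $C$ such that the following holds. Let $R\ge R_0$ and*

$$
R^{7/3}\ln R\le D\le R^3,\qquad \delta=R^{7/3}/D .
$$

*Then, for all $0\le s\le s_*$ and all $y$,*

$$
\Big|u-\sum_\pm u_\pm e^{-i\Phi_\pm}\Big|\le CR\,\delta^2,\qquad \Phi_\pm=\frac2D\int_{2\xi}^{d}\rho\big(y\mp\xi e_1\pm ze_1\big)\,dz. \tag{18}
$$

*If also $d\ge2R$, then, with $\rho_\pm=\rho(y\mp\xi e_1)$ and $\Theta$ given by Eq. (1),*

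$$
b^2|\psi|^2=\rho_++\rho_-+2\sqrt{\rho_+\rho_-}\,\cos\Theta+O\big(R^2(\delta^2+R^{-2/3})\big). \tag{19}
$$

The amplitude of each cloud is of order $R$, so the relative error in Eq. (18) is $O(\delta^2)$.

The proof needs the width of the strip in which $Q$ is analytic. The edge of $Q$ is known to be a layer of thickness $R^{-1/3}$ [20]. The next lemma shows that the same scale serves as a strip width across the whole cloud.

**Lemma.** *For large $R$:*

*(a) $Q^2\le R^2/2$ and $|Q^2-\rho|\le4R^{2/3}$ everywhere, and $Q\le Re^{-|y|^2/8}$ for $|y|\ge2R$.*

*(b) There is an absolute constant $r_0>0$ such that $Q$ is holomorphic in $S_\ell$ with $\ell=r_0R^{-1/3}$. In this strip $|Q|\le2R$, $|\nabla Q|\le CR^{2/3}$ and $\|Q(\cdot+iY)\|_{L^2}\le CR^2$.*

**Proof.** (a) The bound $Q^2\le R^2/2$ follows by evaluating the equation at the maximum of $Q$. On $|y|\ge\sqrt2R$, the function $Re^{-(|y|^2-2R^2)/4}$ is a supersolution for $H-R^2/2$, while $Q$ is a subsolution. Comparison gives the Gaussian bound.

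Put $q(z)=R^{-1/3}Q(R^{-1/3}z)$ and $L=R^{4/3}$. Then

$$
-\tfrac12\Delta q+q^3=hq,\qquad h=\frac{L^2-|z|^2}{2L},\qquad |\nabla h|^2=1-\frac{2h}L .
$$

We have $\Delta(q^2)\ge4q^2(q^2-h)$. The function $p=\tfrac12(h+\sqrt{h^2+4})$ satisfies $p(p-h)=1$ and

$$
\Delta p\le2(1+2|h|)(h^2+4)^{-3/2}<4 .
$$

So $q^2-p$ has no positive maximum, and $q^2\le p\le h_++1$.

For the lower bound, take $z^0$ with $h(z^0)>0$. Let $\phi=\cos(z_1-z_1^0)\cos(z_2-z_2^0)$ on the square of side $\pi$ centred at $z^0$. The ratio $q/\phi$ has its minimum at an interior point $z^1$, where $\Delta q/q\ge\Delta\phi/\phi=-2$. Hence

$$
q(z^0)^2\ge q(z^1)^2\ge h(z^1)-1\ge h(z^0)-4 .
$$

Undoing the scaling proves (a).

(b) Let $\mathcal L=-\tfrac12\Delta+3q^2-h$. We first show that, for smooth $w$ vanishing at infinity,

$$
\sup|w|\le C\sup\frac{|\mathcal Lw|}{1+|h|}. \tag{20}
$$

By (a), $3q^2-h\ge(1+|h|)/2$ where $|h|\ge9$. Also $q\ge1$ on the circle $h=5$, so Harnack's inequality bounds $q$ below by an absolute constant where $|h|\le9$. Since $\mathcal Lq=2q^3$, there is an absolute constant $C_1$ with $\mathcal L(1+C_1q)\ge(1+|h|)/2$ everywhere.

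Suppose that $|\mathcal Lw|\le1+|h|$. The maximum principle for $w/(1+C_1q)$ gives $|w|\le2(1+C_1q)$, which is bounded where $h\le9$. If $|w|$ attains its maximum where $h>9$, the maximum principle gives $|w|\le2$ directly. This proves Eq. (20).

For a unit vector $e$, let $w_j=(e\cdot\nabla)^jq/j!$, with $w_{-1}=0$. Differentiating the equation for $q$ gives, for $j\ge1$,

$$
\mathcal Lw_j=(e\cdot\nabla h)w_{j-1}-\frac{w_{j-2}}{2L}-3q\sum_{i+k=j}w_iw_k-\sum_{i+k+l=j}w_iw_kw_l ,
$$

where the summation indices are positive. Both $q$ and $|\nabla h|$ are at most $C(1+|h|)^{1/2}$. By Eq. (20) and induction, $\sup|w_j|$ is at most the $j$-th Taylor coefficient of the solution of

$$
\mathcal M=C\big[(\zeta+\zeta^2)(1+\mathcal M)+\mathcal M^2+\mathcal M^3\big],\qquad\mathcal M(0)=0 .
$$

By the implicit function theorem, $\mathcal M(\zeta)$ is analytic near $0$. Hence $\sup|w_j|\le C^j$, uniformly in $e$ and $R$.

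It follows that $q$ extends to a strip of absolute width, and differs by at most $1$ from $q(z)$ on a fixed complex ball around each real $z$. Cauchy's estimate gives $|\nabla q|\le C$ on a smaller strip. For small $r_0$, this proves the two pointwise bounds in $S_{2\ell}$.

Finally, take real $|y|\ge3R$ and apply the two-constants theorem to $\zeta\mapsto Q(y+\zeta e)$ on the disc $|\zeta|<2\ell$, using (a) on the real diameter. For $|\zeta|\le\ell$ it gives $|Q(y+\zeta e)|\le2Re^{-\vartheta(|y|-1)^2}$ with an absolute $\vartheta>0$. The $L^2$ bound follows. ∎

**Proof of Theorem 1.** Let $K\ge2$ be an absolute constant, to be fixed below before $R_0$. Let $s_0$ be the first time at which $\xi\le KR$, and put $\xi_0=\xi(s_0)$ and $V_0=(D^2/4-\xi_0^2)^{1/2}$.

*The crossing.* Let $u^\sharp$ solve Eq. (17) on $[s_0,s_*]$ with $u^\sharp(s_0)=u_+(s_0)+u_-(s_0)$. With $\sigma=s-s_0$, write

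$$
u^\sharp=\frac{e^{-\frac i2|y|^2\tan\sigma}}{\cos\sigma}\,v\Big(\tan\sigma,\frac y{\cos\sigma}\Big).
$$

Then $v$ solves Eq. (7) with $M=1$. Its initial state consists of the profiles $Q(y\mp\xi_0e_1)$, multiplied by $e^{\mp iV_0y_1}$ and by constant phases. The required time is $\tan(s_*-s_0)=\xi_0/V_0\le3KR/D$.

Rescale $v$ to $\ell v(\ell^2\tau,\ell x)$. By the Lemma, the Proposition applies for large $R$ with $m=4$ and

$$
c=2\ell R,\qquad V=\ell V_0,\qquad T=\frac{3KR}{D\ell^2}.
$$

Indeed, $c^2T=12KR^3/D\ge1$, $V\ge c^2$ and $\|\nabla(a_na_n^*)\|_1\le Cc$. Also $\epsilon=6K\delta/r_0$, so $\epsilon^2\ln c\to0$ as $R\to\infty$.

Apply the Proposition to the pair, and also to each cloud alone, whose exact evolution is $u_\pm$. Comparing the three results eliminates the self-phases and gives

$$
u^\sharp=\sum_\pm u_\pm e^{-i\tilde\Phi_\pm}+O(R\delta^2),\qquad
\tilde\Phi_\pm=\frac1{V_0}\int_{2\xi/\cos\sigma}^{2\xi_0}Q^2\Big(\frac{y\mp\xi e_1}{\cos\sigma}\pm ze_1\Big)dz. \tag{21}
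$$

In particular, $|u^\sharp|\le2R$ for large $R$.

Where $|y\mp\xi e_1|>2R$, the factor $u_\pm$ is exponentially small, so its phase is irrelevant. Elsewhere we pass from $\tilde\Phi_\pm$ to $\Phi_\pm$ in three steps:

1. Replacing $Q^2$ by $\rho$ costs $O(R^{5/3}/D)$, by part (a) of the Lemma.
2. Replacing $\cos\sigma$ by $1$ and $2V_0$ by $D$ costs $O(R^5/D^3)$, since both changes have relative size $O(R^2/D^2)$.
3. Replacing $2\xi_0$ by $d$ costs nothing. Either $s_0=0$ and they are equal, or the integrand vanishes for $z\ge2\xi_0=2KR$.

Both errors are $O(\delta^2)$ because $D\le R^3$. Thus $u^\sharp$ satisfies Eq. (18). If $s_0=0$, then $u=u^\sharp$ and Eq. (18) is proved.

*The approach.* If $s_0>0$, set $\tilde u=u_++u_-$ for $s\le s_0$ and $\tilde u=u^\sharp$ afterwards. For $s\le s_0$, the phase $\Phi_\pm$ vanishes where $|y\mp\xi e_1|\le2R$. Hence $\tilde u$ satisfies Eq. (18) at all times.

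The defect of $\tilde u$ in Eq. (17) vanishes after $s_0$. Before $s_0$ it is bounded by $C|u_+||u_-|(|u_+|+|u_-|)$, and every point is at distance at least $KR$ from one of the centres. Its $L^2$ norm is therefore at most $CR^4e^{-K^2R^2/8}$.

We use two standard consequences of the Gagliardo-Nirenberg inequalities:

$$
\|H(|w|^2w)\|_{L^2}\le C\|w\|_{L^\infty}^2\|Hw\|_{L^2},\qquad
\|w\|_{L^\infty}^2\le C\|w\|_{L^2}\|Hw\|_{L^2}.
$$

The norms $\|Hu_\pm\|_{L^2}$ are polynomially bounded in $R$, and $|\tilde u|\le2R$. As long as $|u-\tilde u|\le R$, Gronwall's inequality on $[0,s_*]\subset[0,\pi/2]$ gives

$$
\|Hu\|_{L^2}+\|H\tilde u\|_{L^2}\le e^{C_2R^2},\qquad \|u-\tilde u\|_{L^2}\le e^{C_2R^2-K^2R^2/8},
$$

with $C_2$ independent of $K$. Fix $K$ so large that interpolation yields $|u-\tilde u|\le e^{-R^2}$. By continuity this holds up to $s_*$, and Eq. (18) follows.

*The fringe phase.* Let $d\ge2R$. Where $\rho_+\rho_->0$, the integrals in Eq. (18) run through to the edge of the other cloud, so

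$$
\Phi_+-\Phi_-=\frac2D\Big[\int_{y_1+\xi}^\infty-\int_{-\infty}^{y_1-\xi}\Big]\rho(z,y_2)\,dz
=-\frac{2y_1}D\Big(R^2-\xi^2-y_2^2-\frac{y_1^2}3\Big).
$$

The relative phase of the two terms in Eq. (18) is $\theta-2\xi'y_1+\Phi_+-\Phi_-$. In the overlap $\xi\le R$, and

$$
-2\xi'=\sqrt{D^2-4\xi^2}=D-\frac{2\xi^2}D+O(R^4/D^3).
$$

The terms in $\xi^2$ cancel, leaving $\Theta+O(R^5/D^3)$. Finally $|Q-\sqrt\rho|\le2R^{1/3}$ by the Lemma, which gives Eq. (19). ∎

The phase $\Theta$ does not depend on time. The fringes are thus frozen in the comoving frame, and the growing overlap only uncovers more of them. Their visibility is asymptotically that of non-interacting waves with the same densities.

For example, at $D=R^{5/2}$ the nonlinear phase reaches $\frac43R^{1/2}$, while the relative error is $O(R^{-1/3})$. At the lower end of the range, the phase is of order $\eta^{1/6}/\ln\eta$. The exponent $7/3$ expresses a simple condition: the distance $R^2/D$ travelled by sound during the crossing must be smaller than the edge thickness $R^{-1/3}$.

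## V. Interference governed by initial momentum and gravity gradient

Now take the Gaussian profile of Ref. [4], namely $f=\sqrt\eta\,G$ with $G(y)=(2\pi)^{-1/2}e^{-|y|^2/4}$. The separation $d>0$ is fixed, so the clouds overlap from the start. Let $\Gamma(t)$ be any symmetric matrix with $\|\Gamma(t)\|\le\Gamma_0$.

Choose $\ddot\Lambda+\Gamma\Lambda=0$. The matrix $\Lambda^T\dot\Lambda-\dot\Lambda^T\Lambda$ is constant and initially zero, so $\dot\Lambda\Lambda^{-1}$ is symmetric, and the potential in Eq. (5) vanishes. In this section the displacement of the clouds is the vector

$$
\xi(s)=\frac d2\Big(e_1-\beta\int_0^sMe_1\,ds'\Big).
$$

**Theorem 2.** *There are $\eta_0$ and $C$, depending only on $d$, such that the following holds. Let $\eta\ge\eta_0$ and $\eta^{3/4}\ln\eta\le\beta\le\eta$. Then, for all $y$ and all $t\ge0$ with $\Gamma_0t^2\le1$,*

$$
\Big|\frac u{\sqrt\eta}-e^{i\gamma(s)}\sum_\pm G(y\mp\xi)\,e^{i\theta_\pm\mp i\beta dy_1/2-i\Phi_\pm}\Big|\le C\,\frac{\eta^3}{\beta^4}, \tag{22}
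$$

*where $\gamma(s)$ is real and*

$$
\Phi_\pm=\eta s\,G^2(y\mp\xi)+2\eta\int_0^sG^2\big(y\mp\xi(s)\pm2\xi(s')\big)\,ds'. \tag{23}
$$

**Proof.** Write $\Lambda=(1+\beta t)\Pi$. Then $\Pi(0)=1$, $\dot\Pi(0)=0$ and

$$
\frac d{dt}\big[(1+\beta t)^2\dot\Pi\big]=-(1+\beta t)^2\Gamma\Pi .
$$

It follows that $\|\dot\Pi\|\le\Gamma_0\int_0^t\|\Pi\|$. For $\Gamma_0t^2\le1$ this gives $\int_0^t\|\dot\Pi\|\le\cosh1-1<0.55$.

Hence $\det\Pi>1/5$ and $s\le5/\beta$. The matrix $M=(\det\Pi)\Pi^{-1}\Pi^{-T}$, its inverse and its total variation are bounded by absolute constants. Extend $M$ as a constant up to $s=5/\beta$.

Rescale $u$ to $\ell u(\ell^2\tau,\ell x)$, now with $\ell=\beta/\eta\le1$. The state (6) takes the form (7) with

$$
c=\frac\beta{\sqrt\eta},\qquad V=\frac d2c^2,\qquad T=\frac{5\eta^2}{\beta^3}.
$$

In $S_1$ we have $|G|<1$ and $|\nabla(G^2)|\le C$. Therefore $\|a_n\|_1\le c$ and $T\|\nabla(a_na_n^*)\|_1\le CT\ell^3\eta=5C$. The shifted $L^2$ norms are at most $2\sqrt\eta\le c^3$.

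Finally, $c^2T=5\eta/\beta\ge1$ and $\epsilon=5\eta^{3/2}/\beta^2$, so $\epsilon^2\ln c\to0$. The Proposition applies with $m$ depending only on $d$. Undoing the scaling in Eqs. (8) and (9) gives Eqs. (22) and (23). ∎

The phases (23) are of order $\eta/\beta$, which reaches $\eta^{1/4}/\ln\eta$. For $\Gamma=0$ and $t\to\infty$, one has $s\to1/\beta$ and $\xi\to0$, and the self-phases cancel in the density. The pattern is then $4\eta G^2\cos^2(\Theta_G/2)$ with

$$
\Theta_G=\theta+\beta dy_1+\frac{2\eta}{\beta d}\int_0^d\big[G^2(y+ze_1)-G^2(y-ze_1)\big]dz .
$$

At the centre, the wave number of this pattern is

$$
\beta d-\frac{2\eta}{\pi\beta d}\big(1-e^{-d^2/2}\big).
$$

Since $y=(x-X)/(1+\beta t)$, the leading spacing at long times is $2\pi t/d$ for every $\beta$. A larger initial momentum only weakens the nonlinear distortion.

## VI. Interference governed by gravitational strength and phase difference

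The acceleration appears in neither Eq. (5) nor Eq. (6), so both theorems hold for every $g(t)$ with the same constants. For constant $g$ and $\Gamma=0$, Eq. (4) gives the known exact relation

$$
|\psi(t,x)|^2=\big|\psi_{g=0}\big(t,x+\tfrac12gt^2\big)\big|^2 .
$$

The pattern falls rigidly. The drift of density towards higher potential reported in Ref. [4] is therefore not a property of Eq. (2) on the plane.

The part of gravity that survives free fall is the gradient. An isotropic gradient only changes the scale $b(t)$ and the clock $s(t)$ in Theorem 1. An anisotropic gradient also changes $M$, and it alters the nonlinear phases (23) through the paths $\xi(s)$.

The phase difference $\theta$ enters the fringe phase additively and does not affect $\Phi_\pm$. Within the errors above, it shifts the fringes without changing their shape.

## VII. Comparison with experiments

Equation (1) has the local wave number $\partial_{y_1}\Theta=D-2(R^2-|y|^2)/D$. For $\Gamma=0$ and long times, restoring units gives the spacing

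$$
\lambda=\frac{ht}{m_{\rm at}d}\Big[1-\frac{2(R^2-|y|^2)}{D^2}\Big]^{-1}. \tag{24}
$$

Theorem 1 locates each fringe in the bulk of the overlap to a vanishing fraction of a period. Equation (24) should accordingly be read as an average over many fringes.

In this regime the repulsion widens the fringes, most strongly at the centre, and curves them. Burchianti *et al.* [9] observed the same trend, with thinner fringes in the dilute outer rows of their images. Their clouds were three-dimensional, so the agreement is only qualitative.

The results are asymptotic, and we have not computed the constants $R_0$, $\eta_0$ and $C$. They do not cover the experiments [1,3] or the parameters simulated in Ref. [4]. Reference [4] also uses a radial momentum of constant modulus, whereas the momentum in Eq. (3) grows linearly with the radius.

## VIII. Summary

We have derived closed formulas, with uniform pointwise errors, for the interference of two repulsive two-dimensional condensates. For released trap ground states, the fringe phase is the cubic polynomial (1), and the formula holds for distortions up to order $\eta^{1/6}/\ln\eta$. For Gaussian condensates with outward momentum in a gravity gradient, the range extends to $\eta^{1/4}/\ln\eta$. In both cases the fringes move by an unbounded number of periods and survive the transverse instability.

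We do not claim that the exponents $7/3$ and $3/4$ are optimal. The limit $\eta\to\infty$ at fixed $D/R$ remains open, as does the release of ground states into an anisotropic gradient.
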